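\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Differentiable rigidity of pinched submanifolds of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to diffeomorphism the compact submanifolds of spheres, of dimension $n\geq6$ and any codimension, that satisfy a pinching condition for which every minimal Clifford torus is an equality case. Apart from products of spheres, they are exactly the boundaries of handlebodies with handles of index less than $n/3$. It follows that the optimal sphere theorem of Shiohama and Xu holds in the differentiable category if the normal bundle is flat, and more generally if the normal curvature is not too large at the nearly minimal points. The proof rests on a new condition preserved by the mean curvature flow, which we follow through its singularities.
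\end{abstract}

\section{Introduction}

How much of a submanifold is determined by a pointwise bound on its second fundamental form? For minimal submanifolds of spheres, the first answers were given by Simons \cite{Si} and by Chern, do Carmo and Kobayashi \cite{CdCK}, and were sharpened in higher codimension by Li and Li \cite{LL}. Lawson and Simons \cite{LS} found that similar bounds kill homology without minimality. Their method reaches the optimal constants, but it cannot tell an exotic sphere from the standard one. Geometric flows can, but they have needed much stronger pinching. Our purpose is to bring the flow method up to the level of the minimal Clifford tori.

Let $f\colon M^n\to\Sf^{n+m}$ be an isometric immersion of a compact connected manifold into the unit sphere. We write $S$ for the squared length of the second fundamental form $\alpha_f$, $\Phi$ for its traceless part, and $H$ for the length of $\mathcal H=(\tr\alpha_f)/n$. If $A_\alpha$ are the shape operators in an orthonormal normal frame, the length of the normal curvature tensor is
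$$
K=\Big(\sum_{\alpha,\beta}\|[A_\alpha,A_\beta]\|^2\Big)^{1/2}.
$$
It vanishes exactly where the normal bundle is flat, and $K\leq\|\Phi\|^2$ by the DDVV inequality \cite{GT,Lu}.

The tori $\T^n_p(r)=\Sf^p(r)\times\Sf^{n-p}(\sqrt{1-r^2})\subset\Sf^{n+1}$ lead to the condition
\begin{equation}\label{star}
S\leq a(n,k,H):=n+\frac{n^3H^2}{2k(n-k)}-\frac{n(n-2k)}{2k(n-k)}H\sqrt{n^2H^2+4k(n-k)},\tag{$\ast$}
\end{equation}
where $0<k\leq n/2$. The right side is nondecreasing in $k$ and equals $n$ at $H=0$. Extending the sphere theorem of Shiohama and Xu \cite{SX}, Vlachos \cite[Theorems 1 and 2]{V} proved the following. Let $M^n$, $n\geq5$, be oriented and satisfy \eqref{star} for an integer $k<n/2$, and suppose that $f(M)$ is not one of these tori. If $k=1$, then $M$ is homeomorphic to $\Sf^n$. If $k\geq2$, then $H_p(M;\Z)=0$ for $k\leq p\leq n-k$, and $H_{k-1}(M;\Z)$ is free.

Liu, Xu, Ye and Zhao conjectured that strict inequality in \eqref{star} for $k=1$ makes $M$ diffeomorphic to $\Sf^n$; see \cite[Conjecture 5.1]{LX2}. Differentiable conclusions under stronger assumptions are due to Baker \cite{Ba}, Lei and Xu \cite{LX}, Langford, Lynch and Nguyen \cite{LLN}, and Li, Xu and Zhao \cite{LXZ}. At a point with $H=0$, these results allow $S$ to be at most of order $\sqrt n$, whereas the conjecture allows $n$.

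We work with the condition
\begin{equation}\label{P}
S+\tfrac12K\leq a(n,n/3,H)=n+\tfrac94nH^2-\tfrac n4H\sqrt{9H^2+8}.\tag{$\ast\ast$}
\end{equation}
At $H=0$ it allows $S\leq n$ if the normal bundle is flat, and it always allows the bound $S\leq2n/3$ of Li and Li. By a \emph{handlebody of index less than $k$} we mean a compact manifold built from handles of index less than $k$.

\begin{theorem}\label{th1}
Let $f\colon M^n\to\Sf^{n+m}$, $n\geq6$, satisfy \eqref{P} at every point. Then one of the following holds:
\begin{itemize}
\item[(i)] $M$ is diffeomorphic to the boundary of an $(n+1)$-dimensional handlebody of index less than $n/3$.
\item[(ii)] Equality holds in \eqref{P} everywhere, and $f$ is the standard embedding of a torus $\T^n_p(r)$ with $n/3\leq p\leq n/2$.
\end{itemize}
Conversely, every manifold as in (i) has an embedding into a sphere for which \eqref{P} is strict.
\end{theorem}

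The theorem is sharp. The minimal Clifford tori give equality in \eqref{P}, and for $n/3\leq p\leq n/2$ their homology excludes (i). By rescaling and stereographic projection, (i) also holds for compact Euclidean submanifolds with $S+\frac12K<\frac32nH^2$. This class contains the cone $S<\frac43nH^2$ whose invariance was proved by Andrews and Baker \cite{AB}. Within that cone, the cases $S<n^2H^2/(n-1)$ and $S<n^2H^2/(n-2)$ were classified in \cite{AB} and \cite{LN}.

For the optimal pinching function we obtain the following.

\begin{theorem}\label{th2}
Let $f\colon M^n\to\Sf^{n+m}$, $n\geq6$, with $M$ oriented, satisfy \eqref{star} for $k=1$. Suppose that \eqref{P} holds at the points where $H^2<2/n$. This is the case if, at each such point, either $K=0$ or $\|\Phi\|^2\leq16n/27$. Then $M$ is diffeomorphic to $\Sf^n$, or $f(M)$ is a torus $\T^n_p(r)$.
\end{theorem}

In particular, the conjectured diffeomorphism holds for $n\geq6$ whenever the normal bundle is flat.

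\begin{corollary}\label{cor1}
No exotic sphere has an immersion into the unit sphere satisfying \eqref{P} in dimension $n\geq6$. In particular, none has an immersion with $\|\Phi\|^2\leq16n/27$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $M^n$, $n\geq6$, be simply connected, and let $f$ satisfy \eqref{star} for an integer $2\leq k\leq n/3$. Suppose that \eqref{P} holds, as it does if the normal bundle is flat. Then $f(M)$ is a torus $\T^n_p(r)$, or $M$ bounds a handlebody of index less than $k$.
\end{corollary}

We do not prove the conjecture in full. It remains open when, at some point, $H^2<2/n$, $\|\Phi\|^2>16n/27$ and $K$ is large enough to violate \eqref{P}. The coefficient $\frac12$ cannot be lowered by our method: if $H=0$ and $K=S>2n/3$, the reaction terms of the flow make $S$ blow up.

The main new ingredient is that the mean curvature flow preserves \eqref{P}. The idea of adding normal curvature to a pinching function is due to Baker and Nguyen \cite{BN}, who used it for surfaces. The flow may develop singularities $\Sf^{n-j}\times\R^j$ with any $j<n/3$. We continue it through them as an immersed Brakke flow and obtain the handlebody by smoothing its track. Here we rely on the classification of ancient flows by Bamler and Lai \cite{BL1,BL2}, and we adapt arguments of Colding and Minicozzi \cite{CM} and of Huisken and Sinestrari \cite{HS}. For embedded hypersurfaces, the topology of flows with cylindrical singularities was described in \cite{Sz,BSW}.

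\section{The pinching condition}

In this section the ambient space $\Q_c^{n+m}$ is the sphere of curvature $c>0$, or Euclidean space if $c=0$. In the latter case we assume $H>0$. Set
$$
h=nH^2,\qquad \Psi=\|\Phi\|^2+\tfrac12K,\qquad
\psi(H)=nc+\tfrac54h-\tfrac n4H\sqrt{9H^2+8c},
$$
and
$$
g=\psi-\Psi,\qquad u=\Psi/\psi .
$$
For $c=1$, condition \eqref{P} says that $u\leq1$. The function $\psi$ is the positive solution of $\psi+\sqrt{h\psi/2}=nc+h$. With $s=\sqrt{h/(2\psi)}$ this reads $nc=(1-s)(1+2s)\psi$. Hence $s\leq1$ and
\begin{equation}\label{size}
\tfrac12(nc+h)\leq\psi\leq nc+h .
\end{equation}
Implicit differentiation gives
\begin{equation}\label{sigma}
\sigma:=\frac{H\psi'}{2\psi}=\frac{\psi+h-nc}{\psi+h+nc},\qquad
\frac h2-\sigma\psi=\frac{s(1-s)^2}{2+s}\,\psi\geq0 .
\end{equation}

Let $\Box=\partial_t-\Delta$. The functions $\Psi$ and $\psi$ are not smooth where $K=0$ or $H=0$. We understand differential inequalities in the barrier sense: at each point they hold after $\Psi$ is replaced by a smooth function touching it from below, and $\psi$ by one touching it from above. The weak and strong maximum principles apply to such inequalities.

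\begin{proposition}\label{inv}
Along a smooth mean curvature flow in $\Q_c^{n+m}$, $n\geq6$, there are functions $P_\lambda\geq0$, $0\leq\lambda\leq1$, such that
\begin{equation}\label{eg}
\tfrac12\Box g\geq\big(\Psi+h-nc+(1-\sigma)\psi\big)g+P_1
\end{equation}
and, wherever $u\leq1$,
\begin{equation}\label{eu}
\tfrac12\psi\,\Box u\leq\<\nabla\psi,\nabla u\>-(1-\sigma)\Psi g-P_u .
\end{equation}
Suppose that on a connected time slice either $c>0$ and $P_1\equiv0$, or $u<1$ and $P_u\equiv0$. Then the slice has parallel second fundamental form and lies in a totally geodesic $\Q_c^{n+1}$.
\end{proposition}

We need two algebraic lemmas. Let $\Phi_\alpha$ be the traceless part of $A_\alpha$, and put
$$
\Gamma_{\alpha\beta}=\<\Phi_\alpha,\Phi_\beta\>,\qquad
Y_\alpha=\sum_\beta[\Phi_\beta,[\Phi_\beta,\Phi_\alpha]].
$$
Recall from \cite{GT,Lu} that the inequality $K\leq\|\Phi\|^2$ holds for any family of symmetric matrices, and that equality forces them to be supported on a common $2$-plane.

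\begin{lemma}\label{alg}
We have $\|\Gamma\|^2\leq\|\Phi\|^4-\frac12K^2$ and $\|Y\|\leq K\|\Phi\|$. Moreover, for every positive semidefinite matrix $T$,
$$
\sum_{\alpha,\beta}T_{\alpha\beta}\<Y_\alpha,\Phi_\beta\>\leq\tfrac12K^2\tr T .
$$
\end{lemma}

\proof
For the first inequality, diagonalize $\Gamma$ and sum the estimates $\|[\Phi_\alpha,\Phi_\beta]\|^2\leq2\|\Phi_\alpha\|^2\|\Phi_\beta\|^2$ of \cite{CdCK} over $\alpha\neq\beta$.

If $K=0$, then $Y=0$. Otherwise let $\hat R_{\alpha\beta}=[\Phi_\alpha,\Phi_\beta]/K$. By the DDVV inequality, the quadratic form $q(B)=\sum\<\hat R_{\alpha\beta},[B_\alpha,B_\beta]\>$ satisfies $|q(B)|\leq\|B\|^2$. So its gradient at $\Phi$, which is $2Y/K$, has length at most $2\|\Phi\|$.

Finally, in an eigenframe of $T$ the last sum equals
$\sum_{\alpha\neq\beta}\frac12(T_{\alpha\alpha}+T_{\beta\beta})\|[\Phi_\alpha,\Phi_\beta]\|^2$.\qed
\vspace{1ex}

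Let $w=n\nabla^\perp\mathcal H$. Where $H>0$, put $\nu=\mathcal H/H$, $v_1=\|\<w,\nu\>\|^2$ and $v_2=\|w\|^2-v_1$. Define
$$
D_1=\|\nabla\Phi\|^2-\frac12\Big\|\Big(\sum_i[\nabla_iA_\alpha,\nabla_iA_\beta]\Big)_{\alpha\beta}\Big\|,
\qquad D_2=\frac1{2n^2}\Big(\psi''v_1+\frac{\psi'}Hv_2\Big).
$$
Where $H=0$, put $D_2=0$ and define $v_1,v_2$ using any unit normal $\nu$.

\begin{lemma}\label{grad}
If $n\geq6$, then $D_1>\max\{0,D_2\}$ unless $\nabla\alpha_f=0$.
\end{lemma}

\proof
By the Codazzi equation,
$$
(\nabla\alpha_f)_{ijk}=E_{ijk}+\frac1{n+2}(\delta_{ij}w_k+\delta_{ik}w_j+\delta_{jk}w_i),
$$
where $E$ is symmetric and traceless. Thus
$$
\|\nabla\Phi\|^2=\|E\|^2+\frac{2(n-1)}{n(n+2)}\|w\|^2\geq\|E\|^2+\frac5{4n}\|w\|^2 .
$$
Since $E$ is symmetric and traceless, the mixed terms in the commutator cancel:
$$
\sum_i[\nabla_iA_\alpha,\nabla_iA_\beta]=\sum_i[E_i^\alpha,E_i^\beta]
+\frac1{n+2}(w^\alpha\otimes w^\beta-w^\beta\otimes w^\alpha).
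$$
The first term has length at most $\|E\|^2$, by the DDVV inequality. The expression in parentheses has squared length at most $2\sum_{\alpha\neq\beta}\|w^\alpha\|^2\|w^\beta\|^2\leq4v_1v_2+2v_2^2$. Therefore
$$
nD_1\geq\frac n2\|E\|^2+\frac54(v_1+v_2)-\frac n{n+2}\sqrt{v_2(v_1+v_2/2)} .
$$
This is positive unless $E=0$ and $w=0$. If $H>0$, let $z=3H/\sqrt{9H^2+8c}\in(0,1]$. Differentiating $\psi$, we find
$$
nD_2=\tfrac54(v_1+v_2)-L,\qquad L=\tfrac38(3z-z^3)v_1+\tfrac38(z+1/z)v_2 .
$$
Since
$$
\sqrt{v_2(v_1+v_2/2)}\leq\frac{3z}4\Big(v_1+\frac{v_2}2\Big)+\frac{v_2}{3z}\leq L,
$$
we obtain $n(D_1-D_2)\geq\frac n2\|E\|^2+\frac2{n+2}L$.\qed
\vspace{1ex}

\noindent\emph{Proof of Proposition \ref{inv}:}
Let $T=\Gamma+h\,\nu\otimes\nu$, that is, $T_{\alpha\beta}=\<A_\alpha,A_\beta\>$. With the usual time connection, the evolution equations \cite{AB,Ba} are
$$
\Box\Phi=T\Phi+Y-nc\,\Phi,\qquad \Box\mathcal H=T\mathcal H+nc\,\mathcal H .
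$$
Put $x=\|\<\Phi,\nu\>\|^2$ and $y=\Psi-x\geq K/2$.

At a given point take $\hat R$ as in the proof of Lemma \ref{alg}, with $\hat R=0$ if $K=0$. Extend it by parallel transport in space and time. Then $\|\Phi\|^2+\frac12q(\Phi)$ touches $\Psi$ from below. Lemma \ref{alg} gives
$$
\tfrac12\Box\Psi\leq-D_1+\|\Gamma\|^2+K^2+hx-nc\Psi+\tfrac12K\big(\tfrac32\|\Phi\|^2+\tfrac12h\big).
$$
Introduce
$$
D_0=\big(\|\Phi\|^4-\tfrac12K^2-\|\Gamma\|^2\big)+\tfrac14K\big(\|\Phi\|^2-K\big),
$$
a sum of two nonnegative terms. Since $x+K/4\leq\Psi-y/2$, we get
\begin{equation}\label{e1}
\tfrac12\Box\Psi\leq-D_0-D_1+\Psi(\Psi+h-nc)-\tfrac12hy .
\end{equation}
Where $H>0$, the equation for $\mathcal H$ gives
\begin{equation}\label{e2}
\tfrac12\Box\psi=-D_2+\sigma\psi(\Psi-y+h+nc).
\end{equation}
Where $H=0$, the constant $nc$ touches $\psi$ from above, because $\psi'(0)<0$. It satisfies \eqref{e2}, since $\sigma=D_2=0$ there.

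Define
$$
P_\lambda=D_0+(D_1-\lambda D_2)+y\big(\tfrac12h-\lambda\sigma\psi\big).
$$
Each summand is nonnegative, by Lemma \ref{grad} and \eqref{sigma}. Now use $\sigma(\psi+h+nc)=\psi+h-nc$. Subtracting \eqref{e1} from \eqref{e2} gives \eqref{eg}. The identity $\psi\Box u-2\<\nabla\psi,\nabla u\>=\Box\Psi-u\Box\psi$ gives \eqref{eu}.

In the last assertion, Lemma \ref{grad} yields $\nabla\alpha_f=0$, so $H$ is constant. If $H>0$, the coefficient of $y$ is positive. Hence $y=0$, and $\nu$ spans the first normal space. If $H=0$, then $D_0=0$ shows that either $\Gamma$ has rank at most one or $K=\|\Phi\|^2>0$. In the second case $\alpha_f$ is supported on a parallel field of $2$-planes. The mixed sectional curvatures then vanish, although they equal $c>0$ by the Gauss equation. So in all cases the first normal bundle is parallel of rank at most one, and the codimension reduces.\qed

\section{The flow through singularities}

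We now work in $\R^N$, $N=n+m+1$, and write $A$ for the Euclidean second fundamental form and $\HH$ for its trace. After a change of scale and time, a flow in the unit sphere becomes a Euclidean flow lying on the spheres $|x|^2=1-2nt$. We compute $\Psi,\psi,g,u$ in these spheres, whose curvature is $c=(1-2nt)^{-1}$. This does not affect the form of \eqref{eu}. If $u\leq u_0<1$, then \eqref{size} and \eqref{eg} give
\begin{equation}\label{euc}
|A|^2\leq\tfrac2n|\HH|^2,\qquad g\simeq|\HH|^2\geq n^2c,\qquad\Box g\geq2(|A|^2-nc)g,
\end{equation}
where $\simeq$ means equality up to factors depending on $n$ and $u_0$.

Brakke flows are always $n$-dimensional, integral and unit-regular. We use their standard properties: compactness, the local monotonicity formula, the clearing out lemma, stratification and local regularity \cite{Il,W1,W2}. A \emph{$j$-cylinder} is a shrinking $\Sf^{n-j}\times\R^j$ of multiplicity one. Its Gaussian density is less than $2$. A singular point is \emph{cylindrical of index $j$} if it has a $j$-cylinder as a tangent flow.

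\begin{theorem}[Bamler and Lai \cite{BL1}, {\cite[Theorem 1.3]{BL2}}]\label{BL}\hfill
\begin{itemize}
\item[(i)] In any codimension, a self-shrinking Brakke flow that is sufficiently close to a $j$-cylinder on a sufficiently large ball is a $j$-cylinder.
\item[(ii)] An ancient Brakke flow in $\R^{n+1}$ whose blow-downs are $j$-cylinders is smooth and convex until it becomes extinct. It is a $j$-cylinder or, up to a Euclidean factor, a compact ancient oval, a bowl or a flying wing translator.
\end{itemize}
\end{theorem}

A flow as in (ii), lying in any affine $(n+1)$-plane, will be called a \emph{model of index $j$}. It has $\HH\neq0$ at its regular points. Its support is the graph $t=\tau(x)$ of a concave function defined on the whole plane; for the ovals see \cite{Wa}. Unless it is a cylinder, its singular points are cylindrical of index less than $j$.

Parts (i)--(iii) of the next lemma are proved in \cite{BL2} for hypersurfaces, with the remark that higher codimension reduces to that case by \cite{CM}. We include the argument.

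\begin{lemma}\label{can}
Let $X_0$ be a cylindrical point of index $j$ of a Brakke flow in an open subset of $\R^N\times\R$, and let $X_i\to X_0$ be points of its support.
\begin{itemize}
\item[(i)] If $\lambda_i\to0$, the rescalings about $X_i$ by $\lambda_i^{-1}$ subconverge to a static plane of multiplicity one or to a model of index at most $j$.
\item[(ii)] All singular points near $X_0$ are cylindrical of index at most $j$.
\item[(iii)] If the $X_i$ are regular, then $|\HH(X_i)|\to\infty$. For $\lambda_i=|\HH(X_i)|^{-1}$ the limit is a model, and the convergence is smooth near the origin.
\item[(iv)] If the $X_i$ are regular, then $\limsup|A|^2/|\HH|^2(X_i)\leq1/(n-j)$.
\end{itemize}
\end{lemma}

\proof
We first show that an ancient flow whose blow-downs are cylinders lies in an affine $(n+1)$-plane. Let $Q_R$ be the part of its support in $B_R\times[-R^2,R^2]$, and let
$$
\beta(R)=R^{-1}\min_\Pi\sup_{Q_R}\operatorname{dist}(x,\Pi),
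$$
the minimum being over such planes. Then $\beta(R)\to0$ as $R\to\infty$. If the assertion fails, there are $R_i\to\infty$ with $\beta_i=\beta(R_i)>0$ and $\beta(R)\leq2\beta_i$ for all $R\geq R_i$. Rescale $R_i$ to $1$. Let $v_i$ be the component of $x$ normal to an optimal plane $\Pi_i$, divided by $\beta_i$. Since a cylinder spans its $(n+1)$-plane, optimal planes at consecutive dyadic scales differ by $O(\beta_i)$. Hence $|v_i|\leq CR\log(2R)$ on $Q_R$ for $R\geq1$.

So $v_i$ subconverges to a solution of the heat equation on a cylinder, with the same growth. The only eigenvalues below $1$ of the drift Laplacian of the cylinder are $0$ and $1/2$, and they belong to the constants and the coordinates. The limit is therefore an affine function $\ell$, which we regard as a function of the projection to $\Pi_i$. The monotonicity formula, applied to the subcaloric function $|v_i-\ell|^2$ from time $-2$, gives $\sup_{Q_1}|v_i-\ell|\to0$. Thus the graph of $\beta_i\ell$ over $\Pi_i$ is a better plane than $\Pi_i$, a contradiction.

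$(i)$ Let $\M_i$ be the rescaled flows. There are $r_i\to\infty$ such that $r_i^{-1}\M_i$ converges to a $j$-cylinder. We argue by induction on $j$, using only this property. Fix a degree of closeness as in Theorem \ref{BL}(i). Let $s_i\geq1$ be the least number such that $\M_i$ is that close to a $j$-cylinder centered at the origin at all scales in $[s_i,r_i]$. Then $r_i/s_i\to\infty$, and a limit $\mathcal N$ of $s_i^{-1}\M_i$ has $j$-cylinders as blow-downs. By the above, it is a model. If $s_i$ is bounded, we are done. Otherwise, minimality of $s_i$ shows that $\mathcal N$ is not a $j$-cylinder centered at the origin. If the origin is regular for $\mathcal N$, then $\M_i$ subconverges to a plane, by local regularity. If not, the origin has index less than $j$, and the induction hypothesis applies at an intermediate scale.

$(ii)$ For singular $X_i$, choose $\lambda_i$ so small that the rescaled flow approximates a tangent flow at $X_i$. The limit is self-shrinking and not a plane, so it is a cylinder. Now apply Theorem \ref{BL}(i).

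$(iii)$ Apply (i) with $\lambda_i$ equal to the regularity scale at $X_i$. The limit is regular at the origin and is not a plane, so it has $\HH\neq0$ there.

$(iv)$ Choose $X_i$ realizing the upper limit of $|A|^2/|\HH|^2$ at $X_0$. On the limit model this ratio attains its maximum at the origin. By Huisken's evolution equation \cite{Hu} and the strong maximum principle, it is constant at earlier times. So it equals its value on the blow-down.\qed
\vspace{1ex}

For the rest of this section, $n\geq6$ and $f$ satisfies $u<1$. Fix $u_0<1$ that exceeds $\max_Mu$ and also $2j/(n-j)$ for all integers $j<n/3$. Let $I$ be $[0,T)$ with $T\leq1/(2n)$, or $[0,T]$ with $T<1/(2n)$. A \emph{pinched flow over $I$} is a locally compact metrizable space $\W$, with a proper map $(F,t)\colon\W\to\R^N\times I$, such that:
\begin{itemize}
\item[(a)] $|F|^2=1-2nt$, and for small $t$ the space $\W$ is the spacetime of the smooth flow of $f$.
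\item[(b)] Every point with $t>0$ has a neighborhood mapped homeomorphically onto the support of a Brakke flow in an open subset of $\R^N\times I$. The singular points of this flow are cylindrical of index less than $n/3$.
\item[(c)] $u\leq u_0$ on the regular part.
\end{itemize}
By stratification, the singular set of each slice $\W_t$ has dimension less than $n/3$. So the local flows are given by the area measures of the regular slices, and they agree on overlaps. A partition of unity shows that Brakke's inequality, and hence the monotonicity formula, holds on $\W$. It also holds on any open and closed subset of the preimage of an open set. By Lemma \ref{can}, the function $1/|\HH|$, extended by zero to the singular set, is continuous.

\begin{lemma}\label{der}
On a pinched flow, $|\nabla A|\leq C|\HH|^2$ and $|\nabla^2A|\leq C|\HH|^3$ for a constant $C$.
\end{lemma}

\proof
We work on a compact time interval, where both ratios are bounded by Lemma \ref{can}(iii), and we find bounds independent of the interval.

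Choose $2/n<\gamma<3/(n+2)$, and let $g_1=\gamma|\HH|^2-|A|^2\simeq|\HH|^2$. Since $|\nabla A|^2\geq\frac3{n+2}|\nabla\HH|^2$, we have
$$
\Box g_1\geq\varepsilon|\nabla A|^2-C|\HH|^4,\qquad\Box|\nabla A|\leq C|\HH|^2|\nabla A| .
$$
So $|\nabla A|\leq C|\HH|^2$ at a maximum of $|\nabla A|/g_1$ that is not at the initial time. By Lemma \ref{can}(iii), the supremum is attained at a regular point either of the flow or of a limit model. The computation applies in both cases.

Next let $\Lambda=\sup|\nabla^2A|/|\HH|^3$ be large, and take a point $p$ where this ratio exceeds $\Lambda/2$. We have $|\partial_t\HH|\leq C\Lambda|\HH|^3$. Hence $|\HH|$ varies by a factor of at most $2$ on the intrinsic backward parabolic ball about $p$ of radius $\varrho=\varepsilon\Lambda^{-1/2}/|\HH(p)|$. Interior estimates for the equation $\Box\nabla A=A*A*\nabla A$ give $|\nabla^2A(p)|\leq C|\HH(p)|^2/\varrho$. Thus $\Lambda\leq C\Lambda^{1/2}$.\qed
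\vspace{1ex}

Consequently, for some $\varepsilon>0$, the intrinsic parabolic ball of radius $\varepsilon/|\HH(p)|$ about a regular point $p$ is regular, and $|\HH|$ varies on it by a factor of at most $2$.

\begin{lemma}\label{tan}
Let $\W$ be a pinched flow over $[0,T)$ and let $y\in\R^N$. Any sequence of blow-ups about $(y,T)$ subconverges smoothly, on compact subsets of $\R^N\times(-\infty,0)$, to a finite union of planes and of cylinders of index less than $n/3$. If $T=1/(2n)$ and $y=0$, these are all round spheres.
\end{lemma}

\proof
The monotonicity formula bounds the area ratios. It also shows that $\HH+x^\perp/(2|t|)\to0$ in $L^2$ over any compact set $Q\subset\R^N\times(-\infty,0)$. Choose $L$ much larger than $|x|/|t|$ near $Q$. A point over $Q$ with $|\HH|=L$ would contribute a fixed amount to this integral, by Lemma \ref{der}. So there is no such point far out in the sequence. The set where $|\HH|>L$, together with the singular set, is then open and closed over $Q$, and its spacetime measure tends to zero. By the clearing out lemma, it eventually misses every compact subset of the interior of $Q$.

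Hence the curvature is locally bounded, and a subsequence converges smoothly to a properly immersed self-shrinker with bounded area ratios. Let $\Sigma$ be a component of its slice $t=-1$.

Suppose that $T<1/(2n)$. By \eqref{euc} and Lemma \ref{der}, either $\Sigma$ is a plane or $\HH$ vanishes nowhere on it. In the second case $u\leq u_0$, where $u$ is now computed with $c=0$. Inequality \eqref{eu} becomes
$$
\operatorname{div}\big(\psi^2e^{-|x|^2/4}\nabla u\big)\geq2\psi e^{-|x|^2/4}P_u .
$$
This holds in the sense of distributions, because $u$ is locally semiconvex. Since $|\nabla u|\leq C|\HH|\leq C|x|$, integration gives $P_u\equiv0$. By Proposition \ref{inv}, $\Sigma$ is a hypersurface with parallel second fundamental form, hence a cylinder. Its index satisfies $2j/(n-j)=u<1$. In both cases $\Sigma$ is embedded. The area bound shows that there are finitely many components.

If $T=1/(2n)$ and $y=0$, then $\Sigma$ is a compact minimal submanifold of a sphere with $u\leq u_0$. At a maximum of $u$, \eqref{eu} gives $\Psi=0$. So $\Sigma$ is totally geodesic.\qed
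\vspace{1ex}

The flow is only immersed, so we must show that different sheets in Lemma \ref{tan} do not join up at the last moment.

\begin{lemma}\label{closed}
A pinched flow over $[0,T)$, $T<1/(2n)$, extends over $[0,T]$.
\end{lemma}

\proof
Fix $y$ and a convergent sequence of blow-ups about $(y,T)$. Let $R$ be large. Take a member of the sequence so far out that $c\leq1$, and that its slice $t=-1$ over $B_{2R}$ is a disjoint union of sheets $\Sigma_a$, each close to a plane or a cylinder. We work on the time interval $[-1,0)$.
\vspace{1ex}

\noindent\emph{Step 1: barriers.} By \eqref{euc} and Lemma \ref{der}, for a suitable constant $C$ the function $Z=e^{C(t+1)}(1+g)$ satisfies
$$
Z\geq1,\qquad Z\simeq1+|A|^2,\qquad\Box Z\geq2(1+|A|^2)Z,\qquad|\nabla Z|^2\leq CZ^3 .
$$
It tends to infinity at the singular set. The minimum principle for $|x-x_0|^2+2n(t-t_1)+\varepsilon Z$, with $\varepsilon\to0$, yields the following.
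\begin{quote}
$(\dagger)$ Let $V$ be open and closed in the regular part over $B_\varrho(x_0)\times[t_1,t_2]$. If $V$ has no point at time $t_1$, then it avoids the region $|x-x_0|^2+2n(t-t_1)<\varrho^2$.
\end{quote}
For a unit tangent vector $v$ we have $|A|^2-|A(v,\cdot)|^2\geq(|\HH|-|A|)^2/n$. So by \eqref{euc} there is $\theta=\theta(n)\in(0,1)$ with $|A(v,\cdot)|^2\leq\theta|A|^2$. For small $\delta>0$, both $Z^\theta$ and $Z^{1+\delta}$ are supersolutions of $\Box-2\theta(1+|A|^2)$. Moreover $\Box Z^{\theta-1}\leq-C^{-1}Z^\theta$.
\vspace{1ex}

\noindent\emph{Step 2: a caloric function for each sheet.} Let $\varphi_0$ vanish off $\Sigma_a$. On $\Sigma_a$ let it be a cutoff function of $|x|/R$, equal to $1$ over $B_R$ and supported over $B_{2R}$. Solving Dirichlet problems on an exhaustion of the regular part, we obtain a solution $0\leq\varphi\leq1$ of $\Box\varphi=0$ with initial value $\varphi_0$. Lemma \ref{der} and local estimates show that $|\nabla\varphi|^2/Z$ is bounded. Bochner's formula gives
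$$
\Box|\nabla\varphi|^2\leq2|A(\nabla\varphi,\cdot)|^2\leq2\theta|A|^2|\nabla\varphi|^2 .
$$
Compare $|\nabla\varphi|^2$ with $CR^{-2}Z^\theta+\varepsilon Z^{1+\delta}$, which dominates it initially and near the singular set. Letting $\varepsilon\to0$, we obtain $|\nabla\varphi|^2\leq CR^{-2}Z^\theta$, with $C$ independent of $R$.

Since $\Box(\varphi(1-\varphi))=2|\nabla\varphi|^2$, the function
$$
\varphi(1-\varphi)+C'R^{-2}Z^{\theta-1}-R^{-2}\big(|x|^2+2n(t+1)\big)-\varepsilon Z
$$
is a subsolution for a suitable $C'$. It tends to $-\infty$ at the singular set, and it is initially at most $C'R^{-2}$. Hence $\varphi(1-\varphi)\leq R^{-2}(|x|^2+C'+2n)$. For large $R$, it follows that $\varphi\neq\frac12$ over $B_{R/4}$.
\vspace{1ex}

\noindent\emph{Step 3: separation.} Shortly before any singular point, the flow is close to a cylinder, and hence connected, on a ball that is large compared with the square root of the remaining time. By $(\dagger)$, one of the sets $\{\varphi>\frac12\}$ and $\{\varphi<\frac12\}$ avoids a neighborhood of that point. So the closure $V_a$ of $\{\varphi>\frac12\}$ is open and closed in $\W$ over $B_{R/4}$. The sets $V_a$ partition the initial slice there. By $(\dagger)$ again, they partition $\W$ over $B_{R/8}\times[-1,0)$.

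Apply the local monotonicity formula to $V_a$ from time $-1$. If $R$ and the approximation were chosen well enough, the Gaussian density of $V_a$ is less than $2$ at all points near $(0,0)$, including those with $t=0$. Every point of $V_a$ contributes at least $1$ to the density at its image. Therefore $V_a$ is embedded near $(0,0)$. By Lemma \ref{tan}, at each point of time $0$ near the origin in the closure of its image, its tangent flows are single planes or cylinders of index less than $n/3$. In the planar case it extends smoothly, by local regularity.
\vspace{1ex}

\noindent\emph{Step 4: completion.} Return to the original scale. We have covered time $T$ by neighborhoods over which $\W$ splits into finitely many embedded sheets, each with densities less than $2$. Suppose that the intersection of two sheets $V,V'$ from different neighborhoods accumulates at a point $(y',T)$ of the overlap. Then $V=V'$ near that point. Otherwise $V\cap V'$ and one of the differences would both contribute density at least $1$ to the same sheet. So the closures of the sheets glue to a Hausdorff space that is proper over $\R^N\times[0,T]$. With the area measure of the regular slice at time $T$, this is a pinched flow.\qed
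\vspace{1ex}

We use the following construction twice. Let $F$ be a locally injective map from a compact metric space $\mathcal K$ to $\R^N$. Choose $\varepsilon,r>0$ so that $F$ is injective on balls of radius $3\varepsilon$, and so that $d(p,q)\leq3\varepsilon$ and $|F(p)-F(q)|\leq2r$ imply $d(p,q)<\varepsilon$. Glue the balls $B_r(F(p))$ and $B_r(F(q))$ along their intersection whenever $d(p,q)<\varepsilon$. The result is a flat manifold $U$, with a local isometry to $\R^N$, in which $F$ lifts to an embedding of $\mathcal K$.

\begin{lemma}\label{open}
A pinched flow over $[0,T]$ extends over a longer interval.
\end{lemma}

\proof
Embed $\W_T$ in a flat manifold $U$ as above, and modify $U$ away from $\W_T$ to make it closed. The regular part of $\W_T$ has finite area, and the singular part has dimension less than $n-1$. So $\W_T$ is a cycle mod $2$. Elliptic regularization \cite{Il,W3} provides a Brakke flow that starts from any such cycle and is smooth up to the initial time near its regular points. For a short time its support stays in the flat region. It lies on the spheres $|x|^2=1-2nt$, because $(|x|^2+2nt-1)^2$ is subcaloric.

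Attach this flow to $\W$. Near each point of $\W_T$ the union is a Brakke flow. By Lemma \ref{can}(ii) and compactness, (b) persists for a short time. Models are hypersurfaces and so have $K=0$. Thus Lemma \ref{can}(iii) and (iv) give $\limsup u\leq2j/(n-j)<u_0$ at every singular point of index $j$. In particular, $u<1$ for a short time. The maximum principle applied to \eqref{eu} then gives (c).\qed

\begin{proposition}\label{flow}
There is a pinched flow over $[0,1/(2n))$. For some time $T_1>0$, its slice $\W_{T_1}$ is regular and is a possibly empty disjoint union of standard spheres.
\end{proposition}

\proof
By Zorn's lemma there is a maximal pinched flow. By Lemmas \ref{closed} and \ref{open}, it is defined over $[0,1/(2n))$. Now apply Lemma \ref{tan} at $(0,1/(2n))$. The rescaled slices lie in a fixed sphere, so the convergence is global.\qed

\section{Proofs of the main results}

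\noindent\emph{Proof of Theorem \ref{th1}:}
Run the smooth flow of $f$ in the sphere for a short time. By \eqref{eg} and the weak and strong maximum principles, either $g>0$ for $t>0$, or $g\equiv0$.

In the second case $P_1\equiv0$. By Proposition \ref{inv} and continuity, $f$ is a hypersurface of $\Sf^{n+1}$ with parallel second fundamental form. It is not umbilical, since $\Psi=\psi>0$. So it covers a torus $\T^n_p(r)$ with $p\leq n/2$. If $p<n/3$, then $M$ bounds $\Sf^p\times D^{n-p+1}$ and (i) holds. Otherwise (ii) holds.

In the first case we may assume that $u<1$. Take $\W$ and $T_1$ from Proposition \ref{flow}, and a small $T_0>0$ with $\W_{T_0}\cong M$. Let $\mathcal K$ be the part of $\W$ over a slightly larger compact interval than $[T_0,T_1]$. Since $t$ is a function of $|F|$, the map $F$ is locally injective. We may therefore regard $\mathcal K$ as a subset of a flat manifold $U$. All constructions below are made away from the two end slices of $\mathcal K$.
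\vspace{1ex}

\noindent\emph{Claim.} Let $p_i\in\mathcal K$ and $\rho_i\to0$. After passing to a subsequence, $\rho_i^{-1}(\mathcal K-p_i)$ converges locally in the Hausdorff sense to an $(n+1)$-plane $\Pi$. Moreover, positive multiples of $t-t(p_i)$ converge locally uniformly to a function $\tau$ on $\Pi$, which is either linear and nonzero or the concave function of a model.
\vspace{1ex}

Near a regular point, $\mathcal K$ is a smooth submanifold on which $\nabla t=\HH/|\HH|^2\neq0$. So we may assume that $p_i$ converges to a singular point. Put $r_i=1/|\HH(p_i)|$. Consider points $q_i\in\mathcal K$ at distance $O(\rho_i)$ from $p_i$, and put $\lambda_i=|t(q_i)-t(p_i)|^{1/2}$. If $\lambda_i/\rho_i\to\infty$, the limit at scale $\lambda_i$ passes through the origin at two different times. It is then a plane, so $r_i/\lambda_i\to\infty$. Thus, along subsequences, $\lambda_i=O(\rho_i)$ or $\lambda_i=o(r_i)$.

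If $r_i/\rho_i\to\infty$, all such $q_i$ lie in the region of smooth convergence in Lemma \ref{can}(iii), and $\tau$ is linear. If $r_i=O(\rho_i)$, the limit at scale $\rho_i$ is a model, and the convergence of the supports proves the claim.
\vspace{1ex}

Let $\eta$ be a radial mollifier that is positive on the open unit ball. Let $d_\rho$ be the mollification at scale $\rho$ of $\operatorname{dist}^2(\cdot,\mathcal K)$. Let $t_\rho$ be the mollification of the function assigning to each point the time of a nearest point of $\mathcal K$, chosen measurably. By the claim, the rescalings of $d_\rho$ converge smoothly to $\operatorname{dist}^2(\cdot,\Pi)$ plus a constant.

Hence, for small $\rho$ and within distance $\rho$ of $\mathcal K$, the Hessian of $d_\rho$ has $N-n-1$ eigenvalues near $2$, and the others near $0$. Let $W_\rho$ be the set of points of this region at which $\nabla d_\rho$ is orthogonal to the sum of the former eigenspaces. It is a smooth $(n+1)$-manifold whose rescalings converge smoothly to $\Pi$. Near the regular slices $\W_{T_0}$ and $\W_{T_1}$, it converges to $\mathcal K$, and $t_\rho$ converges to $t$, in $C^1$. So
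$$
W=W_\rho\cap\{T_0\leq t_\rho\leq T_1\}
$$
is a compact cobordism between $M$ and a union of standard spheres.

We assert that for small $\rho$, at every critical point of $t_\rho|_W$, fewer than $n/3$ eigenvalues of the Hessian are nonnegative. By the claim, it suffices to check this at a critical point of a mollification of $\tau$ on $\Pi$. The linear case does not occur, so $\tau$ is concave and belongs to a model. Let $V$ be the kernel of the mollified Hessian. Since $-\nabla^2\tau$ is a positive semidefinite measure, $\partial_v\tau$ is constant on the ball of integration for each $v\in V$. This constant is zero because the point is critical. Thus $V$ lies in the kernel of the shape operator of the model at some regular point. There $u\leq u_0$ gives $|A|^2<\frac3{2n}|\HH|^2$, so the shape operator has rank greater than $2n/3$. Hence $\dim V<n/3$, as asserted.

A small perturbation of $-t_\rho$ is therefore a Morse function on $W$ with all indices less than $n/3$. Filling the spheres of $\W_{T_1}$ with discs proves (i).
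\vspace{1ex}

For the converse we use the bending construction of Gromov and Lawson \cite{GL}, in the manner of Sha \cite{Sha}. Embed the handlebody, enlarged by a collar, in a sphere, and give it the induced metric. Its second fundamental form is bounded, and $\psi\geq h/2$. So there is a constant $b$ such that a hypersurface of the handlebody satisfies \eqref{P} strictly whenever its shape operator $B$ satisfies
$$
\mathcal F(B):=\sqrt{3/(2n)}\,\tr B-\|B\|>b .
$$
The function $\mathcal F$ is superadditive and positively homogeneous. It is positive on orthogonal projections of rank greater than $2n/3$. So small spheres, and thin tubes about discs of dimension $j<n/3$, satisfy $\mathcal F>b$.

Suppose that a domain $\Omega$ has $\mathcal F>b$ on its boundary. Let $D^j$ be the core of the next handle, chosen to consist of normal geodesics near $\partial\Omega$. Let $s$ and $r$ be the distances to $\Omega$ and $D$. We join $\partial\Omega$ to a thin tube about $D$ by the hypersurface on which $(r,s)$ lies on a suitable plane curve. This curve leaves the $r$-axis at $r=r_0$, has unit normal $(\sin\vartheta,\cos\vartheta)$, and has curvature
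$$
0\leq\kappa=-\frac{d\sin\vartheta}{dr}\leq\varepsilon\Big(1+\frac{\sin\vartheta}r\Big).
$$
With equality, $\vartheta$ reaches $\pi/2$ at some $r>0$, and $s=O(r_0/\varepsilon)$. Decreasing $\kappa$ near the two ends makes the junctions smooth.

We have $\<\nabla r,\nabla s\>=O(r)$ and $\nabla^2r=r^{-1}E_1+O(1)$, where $E_1$ is a projection of rank $n-j$. So in suitable orthonormal frames
$$
B=B_{\partial\Omega}+\frac{\sin\vartheta}rE_1-\kappa E_2+O(r+s+\sin\vartheta+r\kappa),
$$
where $E_2$ is a projection of rank one. Choosing first $\varepsilon$ and then $r_0$ small, we get $\mathcal F(B)>b$. Induction on the handles completes the proof.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Corollaries \ref{cor1} and \ref{cor2}:}
Let $M=\partial W$ as in Theorem \ref{th1}(i). The dual handles have index greater than $2n/3+1$. So the inclusion $M\to W$ induces isomorphisms on $\pi_1$ and on $H_p$ for $p\leq2n/3$, while $H_p(W;\Z)=0$ for $p\geq n/3$.

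If $M$ is a homotopy sphere, then $W$ is contractible. It is a disc by the $h$-cobordism theorem \cite{Sm}, so $M$ is standard. For $c=1$, the minimum of $\psi$ is $8n/9$, attained at $H=1/3$. Since $\Psi\leq\frac32\|\Phi\|^2$, the inequality $\|\Phi\|^2\leq16n/27$ implies \eqref{P}. This proves Corollary \ref{cor1}.

In Corollary \ref{cor2}, suppose that $f(M)$ is not a torus. By \cite[Theorem 1]{V}, we have $H_p(W;\Z)=0$ for $p\geq k$, and $H_{k-1}(W;\Z)$ is free. Both $W$ and its boundary are simply connected. By Smale's theorem \cite{Sm}, $W$ has a handle decomposition with the least number of handles allowed by its homology. This decomposition has no handles of index $k$ or more.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{th2}:}
Let $\mu=\sqrt n\,(n-2)/\sqrt{n-1}$. Condition \eqref{star} for $k=1$ says that $\|\Phi\|\leq r$, where $r>0$ solves $r^2+\mu Hr=n+h$. Since $\mu\geq\sqrt n$, we have $r\leq\sqrt n\max\{1,H\}$. The defining equation of $\psi$ shows that $\frac32r^2\leq\psi$ if and only if
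$$
r\leq(2\mu-\sqrt{3n})H .
$$
For $n\geq6$ we have $2\mu-\sqrt{3n}\geq n/\sqrt2$, so this inequality holds when $H^2\geq2/n$. Hence \eqref{P} holds everywhere. At the remaining points it follows from $K=0$ because $a(n,1,H)\leq a(n,n/3,H)$, and from $\|\Phi\|^2\leq16n/27$ as above.

If $f(M)$ is not a torus, then $M$ is homeomorphic to $\Sf^n$ by \cite[Theorem 2]{V}. By Corollary \ref{cor1}, it is diffeomorphic to $\Sf^n$.\qed

\end{document}
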